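\documentclass[onecolumn,amsmath,amssymb,aps,notitlepage]{revtex4-1}
\usepackage{bm}

\begin{document}
\title{Complete Steady State of a Stochastic Process with Division, Death, and Diffusion:\\
Many-Body Correlations, Finite Entropy Production, and Fluctuation-Driven Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the division, death, and diffusion model of Cameron and Tjhung at every order of its hierarchy.
A Poisson transform replaces the particle number by one continuous variable.
Without an external field, this gives all many-body correlation functions, and the full probability distribution, in terms of convergent continued fractions, for arbitrary rates and splitting radius.
We then characterize the division rules for which the total entropy production rate is finite.
For large populations we obtain this rate in closed form, and find that it does not grow with the number of particles.
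In a ratchet potential, we bound the error of the closure used previously and compute the current exactly at leading order in the splitting radius.
The closure can overestimate the current by a factor of two, and it misses a current driven by number fluctuations.
\end{abstract}

\maketitle

\section{Introduction.}

Proliferation can hold a population away from equilibrium even when its members do not propel themselves.
Daughters are born next to each other while deaths occur anywhere, so independently diffusing organisms form clusters~\cite{Young}.
A steady state requires some regulation of the population size.
When this size is held fixed, the pair correlation function is known exactly~\cite{Meyer,Mulatier}.
Birch and Young~\cite{Birch} allowed it to fluctuate under pairwise competition, and obtained an exact solution for competition of infinite range and reproduction by fission in place.

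Cameron and Tjhung~\cite{CT} recently studied the division, death, and diffusion (DDD) model, in which the daughters are displaced by $\pm R$ from their mother.
The displacement couples the positions to the fluctuating particle number.
They derived a hierarchy of marginal distributions and solved its first two levels.
Their two-body distribution is explicit for $R=0$.
For $R\neq0$ it is found by inverting a truncated matrix, which must be much larger than the mean population and is assumed to be invertible.
They also formulated total and marginal entropy production rates, and found the total rate to be infinite.
Finally, they computed a ratchet current using a closure approximation, which they tested against simulations.

Related structures are familiar in population genetics.
The particle number is a logistic branching process~\cite{Lambert}, with the same rates as the number of lines in the ancestral selection graph~\cite{KN}.
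The latter is dual to a Wright-Fisher diffusion~\cite{Mano}.
Tracing sampled particles back to their common ancestors leads to sums over trees~\cite{Kingman,DK}, and genealogies under logistic regulation converge to Kingman's coalescent for large populations~\cite{Garrett,Andre}.
We use these ideas together with a variant of the Poisson representation~\cite{GC} and the continued-fraction method for tridiagonal recursions~\cite{Risken}.

In this paper, we first solve the whole DDD hierarchy in the absence of a field.
The solution holds at any mean population and any $R$, and includes the full distribution of the particle positions.
Second, we give a necessary and sufficient condition on the division rule for the total entropy production rate to be finite, and evaluate this rate for large populations.
Third, we treat the ratchet without a closure, which reveals a current that the closed equation does not contain.
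All results are analytical, and the longer proofs are given in the appendices.

\section{General formalism}

In this section, we write the hierarchy for a general division rule and transform it into a differential equation.
We also specify the entropy production rates to be used.

\subsection{Master equation and marginal distributions}

Consider $n\ge1$ identical particles on a ring of length $L$.
Each moves with generator $\mathcal L=D\partial_x^2-\gamma^{-1}U'(x)\partial_x$, where $D>0$ and $U$ is smooth and periodic.
Each dies at rate $r_a(n-1)$ and divides at rate $r_b$, and we set $\lambda=r_b/r_a$.
A mother at $y$ is replaced by daughters at $x$ and $x'$, drawn from a probability kernel $B(x,x'|y)$ that is symmetric in $x$ and $x'$.
Two examples are
\begin{align}
\text{splitting:}\quad B&=\tfrac12\,\delta(x-y-R)\,\delta(x'-y+R)+(x\leftrightarrow x'),\label{split}\\
\text{budding:}\quad B&=\tfrac1{2L}\,\delta(x-y)\,q(x'-y)+(x\leftrightarrow x'),\label{bud}
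\end{align}
where $q\geq 0$ and $\int q\,dx=L$.
The first is the rule of Ref.~\cite{CT}.
In the second, one daughter keeps the position of the mother.

The symmetric probability densities $p_n(x_1,\dots,x_n)$ obey
\begin{equation}\label{master}
\partial_tp_n=\sum_i\mathcal L_i^\dagger p_n+r_an(n+1)\int dx_{n+1}\,p_{n+1}
-[r_an(n-1)+r_bn]p_n+\frac{2r_b}{n}\sum_{i<i'}B_{ii'}p_{n-1}.
\end{equation}
Here $B_{ii'}p=\int dy\,B(x_i,x_{i'}|y)\,p(y,\dots)$, and the dots stand for the coordinates other than $x_i$ and $x_{i'}$.
We work in steady state, where the number distribution and its factorial moments are
\begin{equation}
\pi_n=\frac{\lambda^n}{n!\,(e^\lambda-1)},\qquad
N_l\equiv\sum_{n\ge l}\frac{n!}{(n-l)!}\pi_n=\frac{\lambda^l}{1-e^{-\lambda}}.
\end{equation}

For $n\ge l$, let $p_n^{(l)}$ be $p_n$ integrated over all but $l$ coordinates.
The $l$-body density is $\rho^{(l)}=\sum_{n\ge l}n!\,p_n^{(l)}/(n-l)!$.
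We write $m=n-l$, and define the one-daughter operator $K\chi(y)=\int dx\,dx'\,\chi(x)B(x,x'|y)$.
Among the pairs $i<i'$ in Eq.~(\ref{master}), $m(m-1)/2$ contain no tracked particle, and each tracked particle belongs to $m$ pairs with an untracked one.
We integrate out the untracked coordinates, divide by $r_a\pi_n$, and use $\pi_{n+1}/\pi_n=\lambda/(n+1)$.
The conditional distributions $f_n^{(l)}=p_n^{(l)}/\pi_n$ then satisfy
\begin{align}\label{ladder}
0={}&\lambda n\big(f^{(l)}_{n+1}-f^{(l)}_n\big)+m(m+2l-1)\big(f^{(l)}_{n-1}-f^{(l)}_n\big)-l(l-1)f^{(l)}_n\nonumber\\
&+\sum_{i=1}^l\Big[r_a^{-1}\mathcal L_i^\dagger f^{(l)}_n+2m(K_i^\dagger-1)f^{(l)}_{n-1}\Big]+2\sum_{i<i'}B_{ii'}f^{(l-1)}_{n-1},
\end{align}
where we have used $n(n-1)=m(m+2l-1)+l(l-1)$.

\subsection{Poisson transform of the hierarchy}

We average over the number of untracked particles with a Poisson weight of variable mean:
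\begin{equation}\label{transform}
h^{(l)}(u)=e^{-\lambda u}\sum_{m=0}^\infty\frac{(\lambda u)^m}{m!}f^{(l)}_{m+l}.
\end{equation}
For $0\le u\le1$ this is a probability distribution of $l$ positions.
Its integral against any bounded function is entire in $u$.
The two ends of the interval give the full distribution and the $l$-body density,
\begin{equation}\label{ends}
p_l=\pi_l\,h^{(l)}(0),\qquad \rho^{(l)}=N_l\,h^{(l)}(1).
\end{equation}

With $z=\lambda u$, the transform sends $f_{n+1}-f_n$ to $\partial_zh$, $mf_{n-1}$ to $zh$, and $mf_n$ to $z(1+\partial_z)h$.
The first two terms of Eq.~(\ref{ladder}) therefore become
$\lambda[z(1+\partial_z)+l]\partial_zh-z[z(1+\partial_z)+2l]\partial_zh=\mathcal W_lh$, where
\begin{equation}\label{WF}
\mathcal W_l=u(1-u)\partial_u^2+\big[\lambda u(1-u)+l(1-2u)\big]\partial_u .
\end{equation}
This is the generator of a Wright-Fisher diffusion with selection and mutation.
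The distribution $f_{n-1}^{(l-1)}$ also has $m$ untracked particles, so it transforms into $h^{(l-1)}$.
We obtain
\begin{equation}\label{hier}
\Big\{l(l-1)-\mathcal W_l-\sum_{i=1}^l\big[r_a^{-1}\mathcal L_i^\dagger+2\lambda u(K_i^\dagger-1)\big]\Big\}h^{(l)}
=2\sum_{i<i'}B_{ii'}h^{(l-1)}.
\end{equation}
This equation is exact for every potential and division rule.

\subsection{Total and marginal entropy production rates\label{sec:EPRdef}}

Let $\mathcal P$ be the steady state law of the trajectory of unlabelled particles over a time $T$, and $\mathcal P^{\mathcal R}$ its time reverse.
The total entropy production rate is~\cite{Seifert,CT}
\begin{equation}\label{KL}
\dot S_{\rm irr}=\frac1T\Big\langle\ln\frac{d\mathcal P}{d\mathcal P^{\mathcal R}}\Big\rangle .
\end{equation}
Suppose that each event adds or removes one particle and leaves the others in place.
The rate then splits into jump and diffusive parts~\cite{CT},
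\begin{equation}\label{flux}
\dot S_{\rm irr}=\sum_{n\ge1}\bigg[\int (J_n^+-J_n^-)\ln\frac{J_n^+}{J_n^-}+n\int\frac{j_n^2}{Dp_n}\bigg].
\end{equation}
Here $J_n^+(x;x_1,\dots,x_n)$ is the probability flux of births at $x$, $J_n^-$ is the flux of the reverse events, and $j_n$ is the probability current along $x_1$.

We define a marginal rate $\dot S^{[l]}$ by integrating $J_n^\pm$, $j_n$ and $p_n$ over spectator coordinates until at most $l$ coordinates remain, and then evaluating Eq.~(\ref{flux}).
Both integrands are jointly convex and homogeneous of degree one.
Integrating out a coordinate therefore cannot increase any term, as in the usual coarse-graining argument~\cite{Esposito}.
Since the $n$th term is unchanged once $l>n$, monotone convergence gives
\begin{equation}\label{mono}
0\le\dot S^{[1]}\le\dot S^{[2]}\le\cdots,\qquad\lim_{l\to\infty}\dot S^{[l]}=\dot S_{\rm irr}.
\end{equation}
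The marginal rates of Ref.~\cite{CT} require the marginal dynamics to close, whereas this definition also applies to interacting particles.
We compare the two in Sec.~\ref{sec:EPR}.

\section{Division, death, and diffusion without an external field}

We now take $U=0$ and a translation-invariant division rule.
If $\xi$ and $\xi'$ are the displacements of the daughters, we set $\phi(k,k')=\langle e^{-i(k\xi+k'\xi')}\rangle$, with wavenumbers in $(2\pi/L)\mathbb Z$.
For splitting, $\phi(k,k')=\cos[(k-k')R]$.

\subsection{Steady state at all orders}

Let $\hat h^{(l)}(\bm k;u)$ be the integral of $h^{(l)}(u)$ against $e^{-i\bm k\cdot\bm x}$.
The left side of Eq.~(\ref{hier}) depends on $\bm k=(k_1,\dots,k_l)$ only through
\begin{equation}
\kappa=\frac{D}{r_a}\sum_{i=1}^lk_i^2,\qquad c=2\sum_{i=1}^l[1-\phi(k_i,0)].
\end{equation}
We assume in this subsection that $\phi(k,0)$ is real, so that $c\ge0$.
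This holds for every reflection-symmetric rule.

We expand about $u=1$, writing $v=1-u$ and $\hat h^{(l)}=\sum_{j\ge0}e^{(l)}_jv^j$.
From Eq.~(\ref{WF}),
\begin{equation}\label{monomial}
\mathcal W_lv^j=j(j+l-1)v^{j-1}-j(j+2l-1+\lambda)v^j+\lambda jv^{j+1}.
\end{equation}
Equation~(\ref{hier}) thus becomes, with $e_{-1}=0$,
\begin{gather}
b_je_j-(j+1)(j+l)e_{j+1}-\lambda(j-1+c)e_{j-1}=\sigma_j,\label{tri}\\
b_j=(j+l)(j+l-1)+\kappa+\lambda(j+c),\qquad
\sigma_j=2\sum_{i<i'}\phi(k_i,k_{i'})\,e_j^{(l-1)}(\bm k^{ii'}).\label{bj}
\end{gather}
The list $\bm k^{ii'}$ is obtained from $\bm k$ by a merger, which replaces $k_i$ and $k_{i'}$ by their sum.
We introduce the continued fractions
\begin{equation}\label{CF}
d_j=b_j-\lambda(j+c)\theta_{j+1}\quad(j\ge0),\qquad\theta_j=\frac{j(j+l-1)}{d_j}\quad(j\ge1).
\end{equation}
Appendix~\ref{app:CF} shows that they converge, and that
\begin{equation}\label{thetabound}
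0<\theta_j\le\min\Big\{\frac j{j+l},\,\frac{j+l-1}{\lambda}\Big\}.
\end{equation}
It also shows that, for $l(l-1)+\kappa>0$, an entire solution of Eq.~(\ref{tri}) must equal $e_j=\sum_{j'}G_{jj'}\sigma_{j'}$, where
\begin{equation}\label{G}
G_{jj'}=\sum_{p=0}^{\min(j,j')}\frac1{d_p}\ \prod_{a=p+1}^{j}\frac{\lambda(a-1+c)}{d_a}\ \prod_{a=p+1}^{j'}\theta_a .
\end{equation}

A \emph{history} of $\bm k$ is a sequence of $l-1$ mergers that reduces it to a single wavenumber.
At the stage where $s$ wavenumbers remain, let $\bm G_s$ be the matrix (\ref{G}) evaluated for those wavenumbers, with $l$ replaced by $s$.
Let $\phi_s$ be the value of $\phi$ on the pair that merges next.

\emph{Proposition 1} (Complete steady state).
For every $l\ge2$ and all $r_a,r_b,D>0$,
\begin{align}
\hat\rho^{(l)}(\bm k)&=N_l\,\delta_{k_1+\dots+k_l,0}\sum_{\rm histories}\Big(\prod_{s=2}^l2\phi_s\Big)\,[\bm G_l\bm G_{l-1}\cdots\bm G_2]_{00},\label{rhol}\\
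\hat p_l(\bm k)&=\pi_l\,\delta_{k_1+\dots+k_l,0}\sum_{\rm histories}\Big(\prod_{s=2}^l2\phi_s\Big)\sum_{j\ge0}[\bm G_l\bm G_{l-1}\cdots\bm G_2]_{j0}.\label{pl}
\end{align}
All sums converge absolutely.

To prove this, consider first $l=1$.
Normalization gives $\hat h^{(1)}=1$ at $k=0$.
For $k\ne0$ we have $\kappa>0$ and $\sigma_j=0$, so $\hat h^{(1)}=0$.
Hence $e_j^{(1)}=\delta_{j0}\delta_{k0}$.
Applying Eq.~(\ref{G}) at each further level generates the sum over histories, and Eq.~(\ref{ends}) selects $v=0$ or $v=1$.
Convergence follows because each $\bm G_s$ has non-negative entries and bounded column sums [Eq.~(\ref{colsum})].

Proposition 1 is our first main result.
For $R=0$ we have $c=0$ and $G_{j0}=\delta_{j0}/[l(l-1)+\kappa]$, which gives the usual tree weights of Kingman's coalescent~\cite{Kingman}.
For $R\ne0$, the index $j$ carries the coupling between positions and particle number.

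\subsection{$2$-body correlation function}

Write $\rho^{(2)}=N_2\,g(x_1-x_2)/L^2$, with $g(x)=\sum_k\hat g(k)e^{ikx}$.
For $\bm k=(k,-k)$, the parameter $c=4[1-\mathrm{Re}\,\phi(k,0)]$ is real even without reflection symmetry.
There is only one history, so
\begin{equation}\label{ggen}
\hat g(k)=\frac{2\phi(k,-k)}{d_0}=\frac{\phi(k,-k)}{1+Dk^2/r_a+\frac12c\lambda(1-\theta_1)},\qquad
\theta_1=\cfrac{2}{b_1-\cfrac{6\lambda(1+c)}{b_2-\cfrac{12\lambda(2+c)}{b_3-\cdots}}}.
\end{equation}
For splitting, Eqs.~(\ref{thetabound}) and (\ref{ggen}) give
\begin{equation}\label{gsplit}
\hat g(k)=\frac{\cos2kR}{1+Dk^2/r_a+2\lambda_k(1-\cos kR)},\qquad\lambda-2\le\lambda_k\equiv\lambda(1-\theta_1)<\lambda .
\end{equation}
At the value $\lambda=100$ used in Ref.~\cite{CT}, every Fourier coefficient is therefore bracketed by the elementary expressions with $\lambda_k=98$ and $\lambda_k=100$.
At large $k$, $\hat g=r_a\cos(2kR)/(Dk^2)+O(k^{-4})$.
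For $0<4R<L$, the function $g$ thus has a cusp at $|x|=2R$, where the simulations of Ref.~\cite{CT} show a peak.
The slope jumps there by exactly $-r_aL/(2D)$, whatever the division rate.

For $R=0$ we recover the known profile~\cite{CT},
\begin{equation}\label{g0}
g_*(x)=\frac{\omega\cosh(\omega|x|/L-\omega/2)}{2\sinh(\omega/2)},\qquad\omega=\sqrt{L^2r_a/D}.
\end{equation}
Its extreme values bound the correlations for every division rule.
If $g_n(x_1-x_2)=L^2f_n^{(2)}$ is the pair distribution conditioned on $n$, then (Appendix~\ref{app:bounds})
\begin{equation}\label{gbound}
g_*(L/2)\le g_n(x)\le g_*(0).
\end{equation}

\subsection{Total entropy production rate\label{sec:EPR}}

The total rate diverges for splitting~\cite{CT}.
The next statement identifies all the rules for which it does not.

\emph{Proposition 2} (Finite entropy production).
The rate $\dot S_{\rm irr}$ is finite if and only if division has the budding form (\ref{bud}) and $\int(q-1)\ln q\,dx<\infty$.
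In that case, with $\nu(x)=n^{-1}\sum_{i=1}^nq(x-x_i)$,
\begin{equation}\label{Sexact}
\dot S_{\rm irr}=r_b\sum_{n\ge1}n\pi_n(X_n+Y_n),\qquad
X_n=\Big\langle\int\frac{dx}L\,\nu\ln\nu\Big\rangle_n,\qquad Y_n=-\big\langle\ln\nu(x_{n+1})\big\rangle_{n+1},
\end{equation}
where $\langle\cdot\rangle_n$ is the steady state average conditioned on $n$ particles.

The proof is in Appendix~\ref{app:finite}.
In particular, making the splitting radius random does not remove the divergence.
Because of the logarithms, Eq.~(\ref{Sexact}) involves correlations of all orders.
For large populations, we can bound the higher orders and evaluate the remainder with Eq.~(\ref{ggen}) (Appendix~\ref{app:large}).

\emph{Proposition 3} (Large populations).
Let $q(x)=\sum_k\hat q_ke^{ikx}$ be strictly positive, with $\sum_k|\hat q_k|<\infty$.
As $r_a\to0$ at fixed $r_b$, $D$, $L$ and $q$,
\begin{equation}\label{Slarge}
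\dot S_{\rm irr}=r_b\sum_{k\ne0}\frac{Dk^2|\hat q_k|^2+r_b(\mathrm{Im}\,\hat q_k)^2}{Dk^2+r_b(1-\mathrm{Re}\,\hat q_k)}+O(\lambda^{-1}).
\end{equation}

Propositions 2 and 3 are our second main result.
The limit is positive unless $q$ is uniform.
It stays finite although the number of divisions per unit time grows as $r_b\lambda$, so the entropy produced per division is of order $1/\lambda$.
For example, $q=1+2A\cos k_0x$ with $|A|<1/2$ gives the limit $2r_bDk_0^2A^2/[Dk_0^2+r_b(1-A)]$.

Budding also distinguishes the two notions of marginal entropy production.
In the $1$-marginal dynamics of Ref.~\cite{CT}, the tracked coordinate can jump when $n$ increases but never when $n$ decreases.
The associated rate is thus infinite whenever a daughter is displaced, unless the delta function of the death step is broadened as well.
It is therefore not a lower bound on the total rate (\ref{KL}), which is finite for the rules in Proposition 2.
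The rates $\dot S^{[l]}$ of Sec.~\ref{sec:EPRdef} are finite for all these rules, and converge to the total.

\section{Particle current without a closure approximation}

We now restore the potential.
Following Ref.~\cite{CT}, a mother at $y$ places its daughters at $y\pm RQ(y)$, where $Q=[1+(\Gamma U')^2]^{-1/2}$ projects the division onto the slope of $U$.
The mean velocity per particle is $V=N_1^{-1}\int F\rho^{(1)}dx$, with $F=-U'/\gamma$.
Evaluating Eq.~(\ref{hier}) at $l=1$ and $u=1$ gives
\begin{equation}\label{closure}
\mathcal M^\dagger\rho^{(1)}=r_aN_1\,\partial_uh^{(1)}(1),\qquad\mathcal M=\mathcal L+2r_b(K-1).
\end{equation}
The closure of Ref.~\cite{CT} amounts to dropping the right side.
We denote the resulting velocity by $V_{\rm cl}$.

Let $\beta=1/(\gamma D)$, and let $\langle\cdot\rangle_{\rm eq}$ be the average with weight proportional to $e^{-\beta U}$.
Let $\psi_\alpha$ be the non-constant eigenfunctions of $-\mathcal L$, orthonormal for this average, with eigenvalues $\mu_\alpha>0$.

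\emph{Proposition 4} (Ratchet current).
For every $R$,
\begin{equation}\label{Vbound}
|V-V_{\rm cl}|\le2r_a\int_0^\infty dt\,\big\|(K-1)e^{t\mathcal M}F\big\|_\infty ,
\end{equation}
where the integral is finite and independent of $r_a$.
As $R\to0$, uniformly in $r_a$,
\begin{equation}\label{Vexact}
V=r_bR^2\sum_\alpha\big[1-\vartheta(\mu_\alpha/r_a)\big]w_\alpha+O(R^4),\qquad
w_\alpha=\frac{\langle F\psi_\alpha\rangle_{\rm eq}\langle Q^2\psi_\alpha''\rangle_{\rm eq}}{\mu_\alpha}.
\end{equation}
Here $\vartheta(\kappa)$ is $\theta_1$ for $l=1$ and $c=0$,
\begin{equation}
\vartheta(\kappa)=\cfrac1{2+\lambda+\kappa-\cfrac{4\lambda}{6+2\lambda+\kappa-\cfrac{18\lambda}{12+3\lambda+\kappa-\cdots}}}.
\end{equation}
The velocity $V_{\rm cl}$ has the same expansion with $\vartheta$ replaced by zero.

The proof is in Appendix~\ref{app:current}, where we also show that
\begin{equation}\label{sumw}
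\sum_\alpha w_\alpha=\frac{\beta L}{Z_+Z_-}\int dx\,Q^2U',\qquad Z_\pm=\int dx\,e^{\pm\beta U}.
\end{equation}
Equation~(\ref{Vbound}) proves that the closure becomes exact as $r_a\to0$.
In the opposite limit $r_a\to\infty$, both $\lambda$ and $\mu_\alpha/r_a$ vanish and $\vartheta\to1/2$.
The closure then overestimates the leading-order current by a factor of two.
Indeed, a lone particle is then displaced at rate $r_b$, whereas $\mathcal M$ displaces it at rate $2r_b$.

The difference is qualitative when $\Gamma=0$.
Then $Q=1$ and the sum (\ref{sumw}) vanishes, so the closure gives no current at order $R^2$.
The exact expression weights the modes unequally.
For large $\lambda$ at fixed $r_a$, it gives
\begin{equation}\label{Vfluct}
\lim_{R\to0}\frac V{R^2}=-\frac{\beta^2}{2\gamma\lambda}\big\langle(U')^3\big\rangle_{\rm eq}+O(\lambda^{-2}).
\end{equation}
The average is non-zero, for example, for a weak potential proportional to $\sin(2\pi x/L)+\sin(4\pi x/L)$.
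Geometric projection is therefore not needed for a current at this order.
Number fluctuations modulate the rate at which an ancestral line is displaced, and the potential rectifies this modulation, much as in a temperature ratchet~\cite{Reimann}.

\section{Discussion and conclusions.}

The Poisson transform reduces each level of the DDD hierarchy to one equation of Wright-Fisher type.
Without a field, its solution gives every correlation function and the full distribution.
The same continued fractions determine the large-population entropy production for budding, and the correction to the ratchet current.
Propositions 1 and 3 also hold on a torus of any dimension, with wavenumbers replaced by wavevectors.
The sharp criterion in Proposition 2 uses the one-dimensional bound (\ref{gbound}).

Our solution relies on rates that depend on the configuration only through $n$.
Steric forces or competition of finite range couple level $l$ to level $l+1$, and are not covered.
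For budding at finite $\lambda$, we have the exact expression (\ref{Sexact}) and the convergent bounds (\ref{mono}), but no closed form.
An explicit ratchet current beyond order $R^2$ also remains open.

\appendix

\section{Continued fractions\label{app:CF}}

For $j\ge1$, let $T_j(\theta)=j(j+l-1)/[b_j-\lambda(j+c)\theta]$.
For $\theta\in[0,1]$, the denominator is at least $(j+l)(j+l-1)+\kappa$.
Thus $T_j$ is increasing and maps $[0,1]$ into $(0,j/(j+l)]$.
Its slope is at most $\lambda(j+c)/[j(j+l-1)]$, which tends to zero with $j$.
The nested intervals $T_j\circ\dots\circ T_J([0,1])$ therefore shrink to a point as $J\to\infty$.
Hence exactly one sequence in $[0,1]$ satisfies $\theta_j=T_j(\theta_{j+1})$.
Truncating with $\theta_{J+1}=0$ and $\theta_{J+1}=1$ gives lower and upper bounds on it.

It remains to prove $\lambda\theta_j\le j+l-1$ in Eq.~(\ref{thetabound}).
If $\lambda<j+l$, this follows from $\theta_j\le j/(j+l)$, which covers all large $j$.
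Otherwise, we use downward induction and assume $\lambda\theta_{j+1}\le j+l$.
Then
\begin{equation}
d_j\ge(j+l)(j+l-1)+(j+c)(\lambda-j-l)\ge j\lambda+(j+l)(l-1)\ge j\lambda ,
\end{equation}
which is the required bound.

To solve Eq.~(\ref{tri}), set $\tau_j=d_je_j-\lambda(j-1+c)e_{j-1}$.
By Eq.~(\ref{CF}), the recursion becomes $\tau_j-\theta_{j+1}\tau_{j+1}=\sigma_j$.
For an entire function, $e_j$ decays faster than any geometric sequence, so $\tau_j\to0$.
Since $\theta_j\le1$, iteration gives
\begin{equation}
\tau_p=\sum_{j'\ge p}\sigma_{j'}\prod_{a=p+1}^{j'}\theta_a .
\end{equation}
All the $d_j$ are positive, including $d_0\ge l(l-1)+\kappa$.
Solving $e_j=[\tau_j+\lambda(j-1+c)e_{j-1}]/d_j$ upwards from $j=0$ gives Eq.~(\ref{G}).

Conversely, column $j'$ of $\bm G$ solves Eq.~(\ref{tri}) with $\sigma_j=\delta_{jj'}$, and decays faster than geometrically.
Summing that equation over $j$ gives
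\begin{equation}\label{colsum}
\sum_j[l(j+l-1)+\kappa]\,G_{jj'}=1,\qquad\text{so}\qquad\sum_jG_{jj'}\le\frac1{l(l-1)+\kappa}.
\end{equation}

\section{Bounds on the conditional distributions\label{app:bounds}}

Here $\phi$ may be complex.
Define $\Omega y_n=\lambda n(y_{n+1}-y_n)+m(m+2l-1)(y_{n-1}-y_n)$.
In the Fourier transform of Eq.~(\ref{ladder}), the coefficient of $\hat f^{(l)}_{n-1}$ is $m[m-1+2\sum_i\phi(k_i,0)]$.
Its modulus is at most $m(m+2l-1)$.
Taking absolute values gives
\begin{equation}
[l(l-1)+\kappa]\,|\hat f^{(l)}_n|\le\Omega|\hat f^{(l)}_n|+\bar\sigma,\qquad
\bar\sigma=2\sum_{i<i'}\sup_n|\hat f_n^{(l-1)}(\bm k^{ii'})|.
\end{equation}
The sequence $\Omega n$ is bounded above by a constant $C$.
For $\eta>0$, the sequence $|\hat f^{(l)}_n|-\eta n$ attains its maximum, and there $\Omega|\hat f^{(l)}_n|\le\eta C$.
Letting $\eta\to0$, we find
\begin{equation}\label{sup}
\sup_n|\hat f_n^{(l)}(\bm k)|\le\frac{\bar\sigma}{l(l-1)+\kappa}.
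\end{equation}
The same argument with $\bar\sigma=0$ shows that bounded solutions are unique.

Let $\epsilon=r_aL^2/(4\pi^2D)$, and suppose $\epsilon\le1$.
A zero wavenumber can be dropped, since it integrates out a particle.
Any non-zero wavenumber makes $\kappa\ge1/\epsilon$, and a merger reduces the number of non-zero wavenumbers by at most two.
If $\bm k$ has $s$ non-zero entries, induction in Eq.~(\ref{sup}) therefore gives
\begin{equation}\label{decay}
\sup_n|\hat f_n^{(l)}(\bm k)|\le C_s\,\epsilon^{\lceil s/2\rceil},
\end{equation}
where $C_s$ depends only on $s$.
In particular, Eq.~(\ref{sup}) gives $|\hat g_n(k)|\le\epsilon$ for $k\ne0$.

To prove Eq.~(\ref{gbound}), take $l=2$ and $\bm k=(k,-k)$, with no restriction on $\epsilon$.
Equation~(\ref{ladder}) is then the backward equation for the characteristic function of the following random separation.
The number $n$ evolves with the non-explosive generator $r_a\Omega$, and some of its downward steps add a displacement.
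Meanwhile the separation diffuses with constant $2D$.
The process stops at an independent exponential time $t$ of rate $2r_a$, when a last displacement $\xi-\xi'$ is added.
By uniqueness, the resulting separation has density $g_n/L$.

Given $t$, this density is a mixture of translates of a wrapped Gaussian of variance $4Dt$.
It lies between the values of that Gaussian at $L/2$ and at $0$.
Averaging the Gaussian over $t$ gives $g_*/L$, which proves Eq.~(\ref{gbound}).

\section{Finiteness of the entropy production rate\label{app:finite}}

A finite rate requires $\mathcal P$ to be absolutely continuous with respect to $\mathcal P^{\mathcal R}$.
Reversing time, the two laws must then have the same null sets.
Consider the transitions from one particle to two.
Under $\mathcal P^{\mathcal R}$ these are reversed deaths.
The existing particle stays in place, and the new one appears at a separation with density $g_2/L$, which is positive by Eq.~(\ref{gbound}).
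Division must therefore have the form (\ref{bud}), with $q>0$ almost everywhere.

For such a rule, we compare with the process that has $q=1$.
This reference process obeys detailed balance, with steady state $\pi_n/L^n$.
The two processes have the same diffusion, death rates and total birth rate, and their birth intensities at $x$ differ by the factor $\nu(x)$.
Given the initial state, their relative path density is the product of $\nu$ over all births~\cite{Bremaud}.
This is positive, so the two steady states also have the same null sets, and $\Phi=\ln(L^np_n/\pi_n)$ is almost surely finite.
The reference path law is invariant under time reversal, and hence
\begin{equation}\label{pathratio}
\Lambda\equiv\ln\frac{d\mathcal P}{d\mathcal P^{\mathcal R}}=\Phi(0)-\Phi(T)+Z,\qquad
Z=\sum_{\rm births}\ln\nu-\sum_{\rm deaths}\ln\nu .
\end{equation}
In each term, $\nu$ is built from the other particles and evaluated at the one that appears or disappears.

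The negative part of $\Lambda$ is integrable, as for any log-likelihood ratio.
So is that of $Z$, because $-\nu\ln\nu\le1/e$ and $\langle\nu(x_{n+1})\rangle_{n+1}\le g_*(0)$.
The transitions $n\to n+1$ and $n+1\to n$ both occur with frequency $r_bn\pi_n$.
Thus $\langle Z\rangle/T$ equals the sum in Eq.~(\ref{Sexact}), which may be $+\infty$.

By stationarity, $\Phi(0)$ and $\Phi(T)$ have the same law.
After both are truncated at $\pm M$, the positive and negative parts of their difference have equal means.
Monotone convergence preserves this equality as $M\to\infty$.
If either $\langle\Lambda\rangle$ or $\langle Z\rangle$ is finite, Eq.~(\ref{pathratio}) makes one of these parts integrable, so the boundary term has mean zero.
Hence $\langle\Lambda\rangle=\langle Z\rangle$ in all cases.

Finally, Jensen's inequality gives
\begin{equation}
0\le X_n\le\int\frac{dx}L\,q\ln q,\qquad-\ln g_*(0)\le Y_n\le-\int\frac{dx}L\,g_{n+1}\ln q .
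\end{equation}
Both upper bounds are equalities for $n=1$.
By Eq.~(\ref{gbound}), the sum is finite exactly when $q\ln q$ and $\ln q$ are both integrable.
This is the condition in Proposition 2.

\section{Entropy production of a large population\label{app:large}}

In the limit considered, $\epsilon=O(1/\lambda)$.
We write $\delta_n=\epsilon+1/n$ and
\begin{equation}
\nu(x)-1=\sum_{k\ne0}\hat q_kz_ke^{ikx},\qquad z_k=\frac1n\sum_{i=1}^ne^{-ikx_i}.
\end{equation}
We first show that, for non-zero $k_1,\dots,k_p$ with $p\le4$,
\begin{equation}\label{moments}
\big|\big\langle e^{-ik_0x_{n+1}}z_{k_1}\cdots z_{k_p}\big\rangle_{n+1}\big|\le C\,\delta_n^{\lceil(p+\zeta)/2\rceil},
\end{equation}
where $\zeta=1$ if $k_0\ne0$, and $\zeta=0$ otherwise.
Expand the product and group the terms according to which particle indices coincide.
A pattern with $b$ distinct indices has weight at most $n^{b-p}$.
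At least $2b-p$ of its indices occur only once, and each of these carries a non-zero wavenumber.
By Eq.~(\ref{decay}), the total power of $\delta_n$ is an integer no smaller than $p-b+(2b-p+\zeta)/2=(p+\zeta)/2$.
This proves Eq.~(\ref{moments}).
For $k_0=0$ the same proof applies to $\langle\cdot\rangle_n$.

Since $\nu$ lies between $\min q>0$ and $\max q$, we can expand $\nu\ln\nu$ and $\ln\nu$ to third order in $\nu-1$, with remainders at most $C(\nu-1)^4$.
By Eq.~(\ref{moments}) and the summability of $\hat q_k$, the cubic terms and the remainders contribute $O(\delta_n^2)$.
So do the quadratic terms with $k_1+k_2\neq0$.
The remaining terms are
\begin{equation}\label{XY}
X_n+Y_n=\sum_{k\ne0}\Big\{|\hat q_k|^2\Big[\frac1n+\frac{n-1}{2n}\big(\hat g_n+\hat g_{n+1}\big)\Big]-\hat g_{n+1}\,\mathrm{Re}\,\hat q_k\Big\}+O(\delta_n^2).
\end{equation}
We multiply by $n\pi_n$ and sum over $n$.
The error is of order $\sum_nn\pi_n\delta_n^2=O(1/\lambda)$.
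From Eq.~(\ref{transform}), with $\hat h=\hat h^{(2)}(k,-k;u)$,
\begin{equation}\label{twosums}
\sum_nn\pi_n\hat g_{n+1}=N_1\hat g,\qquad
\sum_n(n-1)\pi_n\hat g_n=N_1\lambda\int_0^1du\,u\,e^{-\lambda v}\,\hat h .
\end{equation}

For $l=2$, Eqs.~(\ref{thetabound}) and (\ref{G}) give $|e_j|\le|e_0|\prod_{a=1}^j(a-1+c)/a$.
Here $e_0=\hat g$, $|e_0|\le\epsilon$, and $c=2(1-\mathrm{Re}\,\hat q_k)\le4$.
Thus $|\hat h-\hat g|\le\epsilon[(1-v)^{-4}-1]$.
We also have $|\hat h-\hat g|\le2\epsilon$, so $|\hat h-\hat g|\le C\epsilon v$ on the whole interval.
The second sum in Eq.~(\ref{twosums}) is therefore $N_1\hat g+O(1/\lambda)$.
The same holds for $\sum_n(n-1)\pi_n\hat g_{n+1}$, since $|\hat g_{n+1}|\le\epsilon$.
These errors are uniform in $k$, and so
\begin{equation}
\dot S_{\rm irr}=r_b\sum_{k\ne0}\Big[|\hat q_k|^2+\big(|\hat q_k|^2-\mathrm{Re}\,\hat q_k\big)N_1\hat g(k)\Big]+O(\lambda^{-1}).
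\end{equation}
For budding, $\phi(k,-k)=\mathrm{Re}\,\hat q_k$.
Equations~(\ref{thetabound}) and (\ref{ggen}) give, again uniformly in $k\neq0$,
\begin{equation}
N_1\hat g(k)=\frac{r_b\,\mathrm{Re}\,\hat q_k}{Dk^2+r_b(1-\mathrm{Re}\,\hat q_k)}+O(\lambda^{-1}).
\end{equation}
Combining the last two equations gives Eq.~(\ref{Slarge}).

\section{Ratchet current\label{app:current}}

Let $u_t$ be the diffusion on $[0,1]$ with generator $r_a\mathcal W_1$, and let $v_t=1-u_t$.
We write $\mathbb E_u$ for the average given $u_0=u$, and $h=h^{(1)}$.
For $\bar u=0$ or $1$, define $\mathcal A=\mathcal L+2r_b\bar u(K-1)$, which is $\mathcal L$ or $\mathcal M$ respectively.
Over a fixed time, this process has a positive probability of making no jump, and the diffusion kernel on the ring is bounded below.
By Doeblin's condition, $e^{t\mathcal A}\chi$ converges uniformly and exponentially to the stationary mean $\langle\chi\rangle_{\mathcal A}$.

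For smooth $\chi$, we differentiate $\mathbb E_u\int dx\,h(u_t)\,e^{t\mathcal A}\chi$ with respect to $t$, using Eq.~(\ref{hier}) for $\mathcal W_1h$.
Integrating over $t$ gives the exact identity
\begin{equation}\label{duhamel}
\int dx\,\chi\,h(u)-\langle\chi\rangle_{\mathcal A}
=2r_b\int_0^\infty dt\,\mathbb E_u\Big[(u_t-\bar u)\int dx\,h(u_t)\,(K-1)e^{t\mathcal A}\chi\Big].
\end{equation}

The stationary density of $u_t$ is proportional to $e^{\lambda u}$.
A path started at $u=1$ can be coupled to stay above a stationary path, by joining the two when they meet.
Hence $\mathbb E_1v_t\le1/\lambda-1/(e^\lambda-1)<1/\lambda$.
Since $h(u_t)$ is a probability distribution, taking $u=\bar u=1$ and $\chi=F$ proves Eq.~(\ref{Vbound}).

Next take $\bar u=0$.
Taylor's theorem gives $(K-1)\chi=\frac12R^2Q^2\chi''+O(R^4\|\chi''''\|_\infty)$.
For smooth $U$, all spatial derivatives of $e^{t\mathcal L}\chi$ decay exponentially.
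Equation~(\ref{duhamel}) thus gives $\int\chi\,h(u)\,dx=\langle\chi\rangle_{\rm eq}+O(R^2\|\chi\|_{C^4})$, uniformly in $u$ and $r_a$.
We use this estimate on the right side of Eq.~(\ref{duhamel}), with $u=1$ and $\chi=F$.
Since $\langle F\rangle_{\rm eq}=0$,
\begin{equation}\label{Vtime}
V=r_bR^2\int_0^\infty dt\,(1-\mathbb E_1v_t)\,\big\langle Q^2\partial_x^2e^{t\mathcal L}F\big\rangle_{\rm eq}+O(R^4).
\end{equation}
The same argument with $u_t$ held at $1$ applies to $V_{\rm cl}$.

For $\mu>0$, let $M_j=\mu\int_0^\infty dt\,e^{-\mu t}\,\mathbb E_1v_t^j$ and $\kappa=\mu/r_a$.
Then $M_0=1$, and Eq.~(\ref{monomial}) gives
\begin{equation}
[j(j+1)+\lambda j+\kappa]M_j=j^2M_{j-1}+\lambda jM_{j+1},\qquad j\ge1 .
\end{equation}
The ratios $M_j/M_{j-1}$ lie in $(0,1]$ and satisfy Eq.~(\ref{CF}) with $l=1$ and $c=0$.
By the uniqueness shown in Appendix~\ref{app:CF}, $M_1=\vartheta(\kappa)$.
Expanding $F$ in the $\psi_\alpha$ turns Eq.~(\ref{Vtime}) into Eq.~(\ref{Vexact}).
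The series converges because $F$ is smooth, so that $w_\alpha$ decays faster than any power of $\mu_\alpha$.

We have $\sum_\alpha w_\alpha=\langle Q^2\chi''\rangle_{\rm eq}$, where $\chi$ is a periodic solution of $-\mathcal L\chi=F$.
Its derivative is $\chi'=Le^{\beta U}/Z_+-1$, which gives Eq.~(\ref{sumw}).

Finally, let $Q=1$.
Equations~(\ref{CF}) and (\ref{thetabound}) give $0\le2-\lambda\theta_2\le(\kappa+6)/\lambda$.
Therefore, uniformly in $\kappa\ge0$ and for $\lambda\ge1$,
\begin{equation}
\vartheta(\kappa)=\frac1{\lambda+\kappa+2-\lambda\theta_2}=\frac1\lambda-\frac\kappa{\lambda^2}+O\Big(\frac{(1+\kappa)^2}{\lambda^3}\Big).
\end{equation}
Since $\sum_\alpha w_\alpha=0$, the coefficient of $R^2$ in Eq.~(\ref{Vexact}) is $\lambda^{-1}\sum_\alpha\mu_\alpha w_\alpha+O(\lambda^{-2})$ at fixed $r_a$.
Two integrations by parts give $\sum_\alpha\mu_\alpha w_\alpha=\langle F''\rangle_{\rm eq}=-\beta^2\langle(U')^3\rangle_{\rm eq}/(2\gamma)$.
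This proves Eq.~(\ref{Vfluct}).

\end{document}
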